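\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{RHproblem}[theorem]{RH problem}
\newtheorem{remark}[theorem]{Remark}

\title[The ``good'' Boussinesq equation on the half-line]
{The ``good'' Boussinesq equation on the half-line: a short proof of the
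Riemann--Hilbert representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Charlier and Lenells
which expresses solutions of the ``good'' Boussinesq equation on the half-line
through a $3\times3$ Riemann--Hilbert problem on twelve rays. The solution of
this problem is written down using cross products, and its behavior at infinity
follows from one a priori estimate. The estimate also shows exactly when the
original normalization at infinity has to be weakened.
\end{abstract}

\maketitle

\noindent
{\small{\sc AMS Subject Classification (2020)}: 35G31, 35Q15, 37K15.}

\noindent
{\small{\sc Keywords}: Boussinesq equation, half-line, Riemann--Hilbert problem,
unified transform method.}

\section{Introduction}

The equation $u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}$ originates in Boussinesq's work
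on water waves \cite{B1872}. Its linearly well-posed relative
$u_{tt}=u_{xx}-(u^2)_{xx}-u_{xxxx}$ is called the ``good'' Boussinesq equation.
A shift of $u$ and a rescaling bring the latter to the form
$u_{tt}+\frac43(u^2)_{xx}+\frac13u_{xxxx}=0$, which we study through the system
\begin{equation}\label{system}
v_t+\tfrac13u_{xxx}+\tfrac43(u^2)_x=0,\qquad u_t=v_x .
\end{equation}
Zakharov \cite{Z1974} found the Lax pair. On the line, inverse scattering was
developed in \cite{DTT1982} for the ill-posed version of \eqref{system} and in
\cite{CL2022} for \eqref{system} itself. On the half-line, see
\cite{HM2015,AM2026} for well-posedness and \cite{C2025} for inverse scattering
for Boussinesq's original equation.

Our subject is \eqref{system} in the half-strip
\[
\Pi=[0,\infty)\times[0,T],\qquad 0<T<\infty .
\]
The main theorem of Charlier and Lenells \cite[Theorem 2.6]{CL} recovers a
solution in $\Pi$ from a $3\times3$ Riemann--Hilbert (RH) problem determined by
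its initial and boundary values. Their proof, the only one known to us, uses
Fokas's method \cite{F1997} in the form given in \cite{L2012}. The solution $M$
of the RH problem is defined by Fredholm equations. It is then related to
Volterra eigenfunctions by a matrix factorization and an approximation by
compactly supported data, and analyzed at $k=0$ through five-term expansions of
these eigenfunctions. For uniqueness, the reader is referred to
\cite[Appendix A]{CL2022}.

The proof given here needs none of these steps. It has three parts:
\begin{enumerate}[$-$]
\item We define $M$ by an explicit formula in three vectors. Its jumps and its
behavior at $k=0$ then follow from identities for the cross product.
\item One a priori estimate gives the behavior of $M$ as $k\to\infty$ in all
twelve sectors.
\item After a conjugation, the quotient of two solutions is a function of $k^3$
which is $O(k^{-2})$ at $0$ and $O(k^2)$ at $\infty$. It is therefore constant,
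and uniqueness follows.
\end{enumerate}

The estimate shows that the statement in \cite{CL} needs a correction when $u$
does not vanish at the \emph{corners} $(0,0)$ and $(0,T)$, because the corners
contribute to $M$ at order $k^{-2}$. Theorem \ref{mainth} proves that statement
in every case in which it is true, identifies the remaining cases, and gives a
weaker normalization under which there are no exceptions.

Several ingredients are known. Building eigenfunctions from cross products of
adjoint ones goes back to Kaup \cite{K1976}; see \cite{BDT1988} for operators of
any order. Our formula for $M$ agrees with the one that is derived from the
Fredholm equations in \cite[Lemma 4.5]{CL}; the point here is that it can serve
as the definition. The integration paths in our estimate are those of
\cite{L2012}, which extend those of \cite{BC1984}. Comparison with a truncated
formal solution is a classical device; it is applied to quarter-plane problems
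in \cite{L2016}, where exponential corner terms also occur. Passing to the
companion form of the Lax pair near $k=0$ is taken from \cite{CL2022}, and our
uniqueness proof shortens the Liouville argument of \cite{CL2022,CL2023}.

\section{Main results}

Throughout, $\{u,v\}$ is a \emph{Schwartz class solution} of \eqref{system} in
$\Pi$. This means that $u,v$ are smooth and real-valued, solve \eqref{system},
and decay together with all their $x$-derivatives faster than any power of $x$,
uniformly in $t$. The spectral functions and the RH problem below are those of
\cite{CL}.

\subsection{The direct problem}
Let $\omega=e^{2\pi i/3}$, $l_j=\omega^jk$, $z_j=l_j^2$, and
\[
\cL=\diag(l_1,l_2,l_3),\qquad \cZ=\cL^2,\qquad \Theta=x\cL+t\cZ,\qquad
\Lambda=\diag(1,k,k^2).
\]
Put $P=\Lambda P_1$, $\sU=P^{-1}\tilde{\sU}P$, and $\sV=P^{-1}\tilde{\sV}P$, where
\begin{gather*}
P_1=\begin{pmatrix}\omega&\omega^2&1\\ \omega^2&\omega&1\\1&1&1\end{pmatrix},
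\qquad
\tilde{\sU}=\begin{pmatrix}0&0&0\\0&0&0\\-u_x-v&-2u&0\end{pmatrix},\\
\tilde{\sV}=\begin{pmatrix}\frac43u&0&0\\ \frac13u_x-v&-\frac23u&0\\
\frac13u_{xx}-v_x&-\frac13u_x-v&-\frac23u\end{pmatrix}.
\end{gather*}
For $n=1,\dots,12$, let $\Gamma_n=e^{i\pi(n-1)/6}(0,\infty)$, oriented away from
$0$, and let $D_n$ be the open sector $(n-1)\pi/6<\arg k<n\pi/6$. The contour
$\Gamma=\{0\}\cup\bigcup_n\Gamma_n$ is the set where two of the $\re l_j$, or two
of the $\re z_j$, coincide. Let $\Sigma_j$ be the closed sector where
$\re l_j=\min_i\re l_i$. Then $\re l_j=\max_i\re l_i$ on $-\Sigma_j$.

With the notation $e^{\hat B}X=e^BXe^{-B}$, consider the Volterra equations
\begin{align}
\mu_3(x,k)&=I-\int_x^\infty e^{(x-x')\hat\cL}\big[\sU(x',0,k)\mu_3(x',k)\big]dx',
\label{mu3}\\
\mu_3^A(x,k)&=I+\int_x^\infty e^{(x'-x)\hat\cL}
\big[\sU(x',0,k)^T\mu^A_3(x',k)\big]dx',\label{mu3A}\\
\mu_1^A(t,k)&=I+\int_t^T e^{(t'-t)\hat\cZ}
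\big[\sV(0,t',k)^T\mu^A_1(t',k)\big]dt'.\label{mu1A}
\end{align}
Since $v_x=u_t$, they involve only the initial values of $u,v$ and the boundary
values of $u,u_x,u_{xx},v$. For $k\neq0$, set
\begin{gather*}
s(k)=\mu_3(0,k),\qquad s^A(k)=\mu_3^A(0,k),\qquad S^A(k)=\mu_1^A(0,k),\\
s^L=(S^A)^Ts,\qquad d=s^A_{33}S^A_{11}-s^A_{13}S^A_{31}.
\end{gather*}
The $j$th column of $s$ is defined on $\Sigma_j$ and that of $s^A$ on $-\Sigma_j$
(Proposition \ref{jost}). The matrix $s^L$ is also written $S^{-1}s$ in
\cite{CL}. The reflection coefficients are
\begin{equation}\label{rdef}
\begin{aligned}
r_1&=\frac{s^L_{12}}{s^L_{11}}\ \text{ on }\Gamma_1, &\qquad
r_2&=\frac{s^A_{12}S^A_{33}-s^A_{32}S^A_{13}}{s^A_{11}S^A_{33}-s^A_{31}S^A_{13}}
\ \text{ on }\Gamma_7,\\
r_3&=\frac{S^A_{31}}{s^A_{33}s^L_{11}}\ \text{ on }\Gamma_2, &
r_4&=\frac{S^A_{31}s_{21}}{s^A_{33}\,d}\ \text{ on }\Gamma_2 .
\end{aligned}
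\end{equation}

\begin{assumption}[Absence of solitons]\label{A1}
Away from $k=0$, the function $s^L_{11}$ has no zeros in $\bar D_1\cup\bar D_2$,
$s^A_{33}$ has none in $\bar D_1$, and $d$ has none in $\bar D_2$.
\end{assumption}

\begin{assumption}[Generic behavior at $k=0$]\label{A2}
The limits of $k^2s^L_{11}$, $k^2s^A_{33}$, and $k^3d$ as $k\to0$ are nonzero.
\end{assumption}

These are three of the eight conditions at $k=0$ imposed in \cite{CL}. We do not
need the other five.

\subsection{The inverse problem}
Let
\[
\cA=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix},\qquad
\cB=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix}.
\]
We say that a matrix function $X(k)$ \emph{has the symmetries} if
\begin{equation}\label{sym}
X(k)=\cA X(\omega k)\cA^{-1}=\cB\,\overline{X(\bar k)}\,\cB .
\end{equation}

\subsubsection{The RH problem for $M$}
Define $J(k)$ on $\Gamma_1$, $\Gamma_2$, and $\Gamma_3$, respectively, as
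\[
\begin{pmatrix}1&-r_1&0\\ \bar r_1&1-|r_1|^2&0\\0&0&1\end{pmatrix},\quad
\begin{pmatrix}1&0&-r_3\\0&1&r_4\\0&0&1\end{pmatrix},\quad
\begin{pmatrix}1&0&0\\0&1-|r_2(\omega k)|^2&-\overline{r_2(\omega k)}\\
0&r_2(\omega k)&1\end{pmatrix}.
\]
Extend it to $\Gamma_{12}$ by $J(k)=\cB\overline{J(\bar k)}^{\,-1}\cB$, and then
to all twelve rays by $J(k)=\cA J(\omega k)\cA^{-1}$. The matrices
$e^{\Theta}Je^{-\Theta}$ are the twelve jump matrices listed in \cite{CL}. We
write $e_1,e_2,e_3$ for the standard basis and $\one=(1,1,1)^T$.

\begin{RHproblem}[RH problem for $M$]\label{RHP}
Given $(x,t)\in\Pi$, find a $3\times3$ matrix function $M(x,t,k)$ such that:
\begin{enumerate}[(a)]
\item $M$ is analytic for $k\in\C\setminus\Gamma$.
\item On $\Gamma\setminus\{0\}$, $M$ has continuous boundary values $M_+$ from
the left and $M_-$ from the right, and $M_+=M_-e^{\Theta}Je^{-\Theta}$.
\item $M=I+M^{(1)}k^{-1}+M^{(2)}k^{-2}+O(k^{-3})$ as $k\to\infty$,
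$k\notin\Gamma$, where the coefficients are independent of $k$ and
$M^{(1)}_{12}=M^{(1)}_{13}=M^{(2)}_{12}+M^{(2)}_{13}=0$.
\item For $n=1,2$, $M$ has an asymptotic expansion
$\sum_{l\ge-2}\mathcal M_n^{(l)}k^l$ as $k\to0$ in $D_n$. For some scalars
$\alpha,\beta,\gamma,\delta,\epsilon_1,\epsilon_2$, which are not prescribed, the
columns of the first coefficients are
\begin{gather*}
\mathcal M_n^{(-2)}=(\omega\alpha\one,\ 0,\ 0),\qquad
\mathcal M_n^{(0)}e_3=\epsilon_n\one,\\
\mathcal M_n^{(-1)}=\big(\omega^2\beta\one+\gamma(\omega^2,1,\omega)^T,\
(1-\omega)\delta\one,\ 0\big).
\end{gather*}
\item $M$ has the symmetries \eqref{sym}.
\end{enumerate}
\end{RHproblem}

Condition (c) can be read in two ways. It holds \emph{uniformly} if the error
term is uniform in $\C\setminus\Gamma$. It holds \emph{nontangentially} if the
error term is uniform in each closed subsector of each $D_n$ and $M$ is bounded
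near $\infty$. Either reading implies the following weaker condition.
\begin{enumerate}
\item[(c$_0$)] $M$ is bounded near $\infty$. As $k\to\infty$ along the bisector
of $D_7$, we have $M\to I$, $M_{12}=O(k^{-2})$, and $M_{12}+M_{13}=O(k^{-3})$.
\end{enumerate}

\subsubsection{Statement of the theorem}

\begin{theorem}[Solution of \eqref{system} via inverse scattering]\label{mainth}
Let $\{u,v\}$ be a Schwartz class solution of \eqref{system} in $\Pi$ satisfying
Assumptions \ref{A1} and \ref{A2}.
\begin{enumerate}[$(i)$]
\item For each $(x,t)\in\Pi$, exactly one function $M$ satisfies {\rm(a), (b),
(c$_0$), (d), (e)}. Everywhere in $\Pi$,
\begin{equation}\label{recover}
u=-\frac32\frac{\partial}{\partial x}\lim_{k\to\infty}k(M_{33}-1),\qquad
v=-\frac32\frac{\partial}{\partial t}\lim_{k\to\infty}k(M_{33}-1).
\end{equation}
\item At every $(x,t)\in\Pi$, except at a corner where $u\ne0$, this function
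satisfies {\rm(c)} nontangentially and is thus the unique solution of RH problem
\ref{RHP}. If $u(0,0)=u(0,T)=0$, it satisfies {\rm(c)} uniformly at every
$(x,t)\in\Pi$.
\item These restrictions are necessary. At a corner where $u\neq0$, RH problem
\ref{RHP} has no solution in either reading. If there is such a corner, then the
problem with the uniform reading has no solution at any $(x,t)\in\Pi$.
\end{enumerate}
\end{theorem}

\begin{remark}
The corner effect can be seen from the formulas of \cite{CL}. By
\cite[Lemma 4.5]{CL}, $M_{13}(0,0,k)=0$ for all $k\in D_1$, whereas
\cite[Lemma 4.2]{CL} asserts that $k^2M_{13}(0,0,k)\to\frac{2u(0,0)}{3(\omega-1)}$.
Lemma \ref{infty} below supplies the missing term.
\end{remark}

\section{Spectral analysis}

\subsection{Preliminaries}
A direct computation shows that \eqref{system} is the compatibility condition of
the Lax pair \cite{Z1974}
\[
\Phi_x=(L_0+\tilde{\sU})\Phi,\qquad \Phi_t=(L_0^2+\tilde{\sV})\Phi,\qquad
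L_0=P\cL P^{-1}=\begin{pmatrix}0&1&0\\0&0&1\\k^3&0&0\end{pmatrix}.
\]
Let $\Phi(x,t,k)$ be the solution in $\Pi$ with $\Phi(0,0,k)=I$. It is an entire
function of $k^3$, it is real when $k^3$ is real, and $\det\Phi=1$ because the
coefficients are traceless. The function $\Psi=P^{-1}\Phi P$ satisfies
\[
\Psi_x=(\cL+\sU)\Psi,\qquad \Psi_t=(\cZ+\sV)\Psi,\qquad \Psi(0,0,k)=I .
\]
Write $\Psi^{-T}=(\Psi^{-1})^T$. Differentiation shows that
$\Psi(0,t,k)^{-T}\Psi(0,T,k)^Te^{(t-T)\cZ}$ solves \eqref{mu1A}. Hence
\begin{equation}\label{SA}
S^A(k)=\Psi(0,T,k)^Te^{-T\cZ}.
\end{equation}
Since
\begin{equation}\label{Psym}
P(\omega k)=\omega^2P(k)\cA,\qquad \overline{P(\bar k)}=P(k)\cB,
\end{equation}
the functions $\cL,\cZ,\sU,\sV,\Psi$, and $S^A$ have the symmetries.

We use the bilinear product $w\cdot w'=w^Tw'$ on $\C^3$ and the identities
\begin{equation}\label{cross}
\begin{gathered}
(B^{-T}w)\cdot(Bw')=w\cdot w',\qquad
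B(w\times w')=(\det B)\,(B^{-T}w)\times(B^{-T}w'),\\
w\times(w'\times w'')=(w\cdot w'')w'-(w\cdot w')w''.
\end{gathered}
\end{equation}

\subsection{The spectral functions $s$ and $s^A$}
A function is \emph{regular} on a closed convex sector with vertex $0$ if it is
analytic in the interior and it extends continuously, with all its derivatives,
to the whole sector including $0$. By Taylor's formula, it then has an asymptotic
power series at $0$. Sums, products, and quotients with nowhere vanishing
denominator preserve regularity.

\begin{proposition}[Properties of $s$ and $s^A$]\label{jost}
The $j$th column of \eqref{mu3} has a unique bounded solution for
$k\in\Sigma_j\setminus\{0\}$, and that of \eqref{mu3A} has one for
$k\in-\Sigma_j\setminus\{0\}$. Moreover:
\begin{enumerate}[$(a)$]
\item $se_j$ is the only vector $c$ such that $e^{-l_jx}\Psi(x,0,k)c\to e_j$ as
$x\to\infty$, and $s^Ae_j$ is the only vector $c$ such that
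$e^{l_jx}\Psi(x,0,k)^{-T}c\to e_j$.
\item $Pse_j$ is regular on $\Sigma_j$, and $k^2P^{-T}s^Ae_j$ is regular on
$-\Sigma_j$.
\item $s$ and $s^A$ have the symmetries wherever their entries are defined.
\end{enumerate}
\end{proposition}

\begin{proof}
In terms of $y=P\mu_3e_j$, the $j$th column of \eqref{mu3} reads
\[
y(x)=Pe_j-\int_x^\infty K(x'-x,k)\tilde{\sU}(x',0)y(x')\,dx',\qquad
K(\xi,k)=Pe^{\xi(l_j-\cL)}P^{-1}.
\]
The kernel $K=e^{\xi(l_j-L_0)}$ is entire in $k$. Fix $R>0$, let $\xi\ge0$, and
put $\rho=(1+\xi)^{-1}$. Within distance $\rho$ of $\Sigma_j\cap\{|k|\le R\}$ we
have $\re\xi(l_j-l_i)\le\sqrt3$. Since $P^{-1}$ has only a double pole at $0$, it
follows that $K=O(\rho^{-2})$ on the part of this set where $|k|\ge\rho$. By the
maximum principle, the same bound holds for $|k|\le\rho$. Cauchy's inequalities
now give
\[
\partial_k^nK(\xi,k)=O\big((1+\xi)^{n+2}\big),\qquad k\in\Sigma_j,\ |k|\le R .
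\]
The $n$th $k$-derivative of the $m$th term of the Neumann series is therefore at
most
\[
\frac{(m+1)^n\kappa^{m+1}}{m!}
\Big(\int_x^\infty(1+x')^{n+2}|\tilde{\sU}(x',0)|\,dx'\Big)^m,
\]
where $\kappa$ depends only on $n$ and $R$. This proves existence, the regularity
of $y(0)=Pse_j$, and the limit $\mu_3e_j\to e_j$ as $x\to\infty$. The same
iteration proves uniqueness.

Differentiating \eqref{mu3} gives $\mu_3e_j=e^{-l_jx}\Psi(x,0,k)se_j$.
Conversely, if $e^{-l_jx}\Psi(x,0,k)c\to e_j$, then variation of constants from
$x=\infty$ shows that this function solves the $j$th column of \eqref{mu3}, so
$c=se_j$.

For \eqref{mu3A}, take $y=k^2P^{-T}\mu_3^Ae_j$. The free term $k^2P^{-T}e_j$ is a
polynomial, $\tilde{\sU}$ is replaced by $-\tilde{\sU}^T$, and the kernel is
$K(-\xi,k)^T$, which obeys the same bounds on $-\Sigma_j$. Finally, $(c)$ follows
from uniqueness and the symmetries of $\cL$ and $\sU$.
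\end{proof}

\subsection{The formal solution}
Let $\mathscr S$ be the class of smooth functions on $\Pi$ that decay rapidly in
$x$, uniformly in $t$, together with all their derivatives. By \eqref{system},
$u,v\in\mathscr S$. The operators
\[
\cD_xX=X_x-[\cL,X]-\sU X,\qquad \cD_tX=X_t-[\cZ,X]-\sV X
\]
commute, since the Lax pair is compatible. Both $\sU$ and $\sV$ are polynomials
in $k^{-1}$ with coefficients in $\mathscr S$. In particular,
$\sU=U_1k^{-1}+U_2k^{-2}$ with $(U_1)_{ij}=-\frac23\omega^{2j}u$.

\begin{proposition}[Formal solution]\label{formal}
There is a formal series $G=I+\sum_{n\ge1}G_nk^{-n}$, with the entries of each
$G_n$ in $\mathscr S$, such that $\cD_xG=\cD_tG=0$. The matrix $G_1$ is diagonal,
and
\begin{equation}\label{G12}
(G_1)_{33}=\frac23\int_x^\infty u(x',t)\,dx',\qquad
(G_2)_{ij}=\frac{2\omega^{2j}u}{3(\omega^i-\omega^j)}\quad(i\ne j).
\end{equation}
In particular, $(G_2)_{12}+(G_2)_{13}=0$.
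\end{proposition}

\begin{proof}
With $\Omega=\diag(\omega,\omega^2,1)$, the equation $\cD_xG=0$ reads
\begin{equation}\label{rec}
\partial_xG_n-[\Omega,G_{n+1}]=U_1G_{n-1}+U_2G_{n-2},
\end{equation}
where $G_0=I$ and $G_n=0$ for $n<0$. For $n\ge1$, the diagonal part of
\eqref{rec} determines the diagonal of $G_n$ by integration from $x=\infty$. For
$n\ge0$, the off-diagonal part determines the off-diagonal entries of $G_{n+1}$.
This defines $G$, and the cases $n=0,1$ give the stated formulas.

The series $X=\cD_tG$ has coefficients in $\mathscr S$ and satisfies $\cD_xX=0$,
so its coefficients also obey \eqref{rec}. If $X\neq0$, its leading coefficient
commutes with $\Omega$ and is therefore diagonal. By the diagonal part of
\eqref{rec}, this coefficient is independent of $x$. As it decays, it vanishes.
Hence $X=0$.
\end{proof}

\section{The function $M$}

For $k\in(\bar D_1\cup\bar D_2)\setminus\{0\}$, consider the three vectors
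\[
a=se_1,\qquad f=s^Ae_3,\qquad g=S^Ae_1 .
\]
They satisfy $g\cdot a=s^L_{11}$, $f\cdot e_3=s^A_{33}$, and
$f\cdot(g\times e_2)=d$. Define the matrix $C=(c_1,c_2,c_3)$ by its columns:
\begin{equation}\label{Cdef}
c_1=a,\qquad c_2=\frac{f\times g}{s^L_{11}},\qquad
c_3=\begin{cases}e_3/s^A_{33},&k\in D_1,\\ (g\times e_2)/d,&k\in D_2.\end{cases}
\end{equation}
The maps $k\mapsto\omega k$ and $k\mapsto\bar k$ generate a group of order six,
the images of $D_1\cup D_2$ under this group partition $\C\setminus\Gamma$, and
$\cA^3=\cB^2=(\cA\cB)^2=I$. Thus $C$ has a unique extension to
$\C\setminus\Gamma$ with the symmetries. We define
\begin{equation}\label{Mdef}
M(x,t,k)=\Psi(x,t,k)\,C(k)\,e^{-\Theta}.
\end{equation}
By Assumption \ref{A1} and Proposition \ref{jost}, $M$ satisfies (a) and (e) and
has continuous boundary values on $\Gamma\setminus\{0\}$. Also,
$\cD_xM=\cD_tM=0$.

By Proposition \ref{jost}$(a)$, $f\cdot a=(\Psi^{-T}f)\cdot(\Psi a)
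=o(e^{(l_1-l_3)x})$ as $x\to\infty$ with $t=0$. Since $\re l_1\le\re l_3$, this
gives $f\cdot a=0$. Hence, by \eqref{cross},
\begin{equation}\label{det}
c_1\times c_2=f,\qquad f\cdot c_3=1,\qquad \det M=\det C=1 .
\end{equation}

\begin{lemma}[Jump condition for $M$]\label{jump}
$M$ satisfies {\rm(b)}.
\end{lemma}

\begin{proof}
By \eqref{Mdef}, we must show that $C_+=C_-J$. By the symmetries of $C$ and the
definition of $J$, it suffices to do so on $\Gamma_1$, $\Gamma_2$, and $\Gamma_3$.

\emph{On $\Gamma_1$}, the vector $b=se_2$ is defined. By \eqref{cross},
\[
e^{l_3x}\Psi^{-T}(a\times b)=(e^{-l_1x}\Psi a)\times(e^{-l_2x}\Psi b)\to e_3,
\qquad x\to\infty,\ t=0,
\]
so $f=a\times b$ by Proposition \ref{jost}$(a)$. Hence
$c_2=b-\frac{g\cdot b}{g\cdot a}\,a=b-r_1a$. On this ray, \eqref{sym} says that
complex conjugation exchanges the indices $1$ and $2$, and also the two sides of
the ray. Therefore
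\[
C_+=(a,\ b-r_1a,\ e_3/s^A_{33}),\qquad C_-=(a-\bar r_1b,\ b,\ e_3/s^A_{33}),
\]
and $C_+=C_-J$.

\emph{On $\Gamma_2$}, only $c_3$ jumps. By \eqref{det}, its jump is annihilated
by $f=c_1\times c_2$, so
\[
(g\times e_2)/d-e_3/s^A_{33}=\lambda_1c_1+\lambda_2c_2
\]
for some scalars $\lambda_1,\lambda_2$. The product with $g$ gives
$-S^A_{31}/s^A_{33}=\lambda_1s^L_{11}$, that is, $\lambda_1=-r_3$. The second
component gives $0=\lambda_1s_{21}+\lambda_2d/s^L_{11}$, that is,
$\lambda_2=r_4$. Thus $C_+=C_-J$.

\emph{On $\Gamma_3$}, the vector $h=s^Ae_2$ is defined, and $a=h\times f$ by the
argument used on $\Gamma_1$. The columns of $C_-^{-T}$ form the basis dual to
$c_1,c_2,c_3$. The first is $g/s^L_{11}$, because $g\cdot c_2=g\cdot c_3=0$. The
third is $f$. The second is $c_3\times(h\times f)=h-rf$, where
\[
r=c_3\cdot h=(s^A_{32}S^A_{11}-s^A_{12}S^A_{31})/d .
\]
On this ray $k=\omega\bar k$, and \eqref{sym} says that complex conjugation
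exchanges the indices $2$ and $3$, and also the two sides. Therefore
\[
C_-^{-T}=(g/s^L_{11},\ h-rf,\ f),\qquad C_+^{-T}=(g/s^L_{11},\ h,\ f-\bar rh).
\]
By \eqref{sym}, replacing $k$ by $\omega k$ in \eqref{rdef} raises all indices by
one modulo $3$. Hence
\[
r_2(\omega k)=\frac{s^A_{23}S^A_{11}-s^A_{13}S^A_{21}}
{s^A_{22}S^A_{11}-s^A_{12}S^A_{21}}(k)=\bar r,
\]
the denominator being $\bar d\neq0$. It follows that $C_-^{-T}=C_+^{-T}J^T$,
which is the claim.
\end{proof}

\begin{lemma}[Asymptotics of $M$ as $k\to0$]\label{zero}
The function $Y=PM\Lambda^{-1}$ is regular on $\bar D_1$ and on $\bar D_2$, and
$M$ satisfies {\rm(d)}.
\end{lemma}

\begin{proof}
Write $\tilde w=k^2P^{-T}w$. Since $\det P=k^3\det P_1$, \eqref{cross} gives
\[
k^2\,w\cdot w'=\tilde w\cdot Pw',\qquad
kP(w\times w')=(\det P_1)\,\tilde w\times\tilde w' .
\]
The vectors $Pa$ and $\tilde f$ are regular on $\bar D_1\cup\bar D_2$ by
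Proposition \ref{jost}. The vectors $Pe_j$ and $\tilde e_j$ are polynomials, and
$\tilde g=e^{-z_1T}\Phi(0,T,k)^T\tilde e_1$ is entire by \eqref{SA}. Thus all
numerators and denominators in
\[
\frac{Pc_2}{k}=\frac{kP(f\times g)}{k^2s^L_{11}},\qquad
\frac{Pc_3}{k^2}=\frac{Pe_3}{k^2s^A_{33}}\ \text{ in }D_1,\qquad
\frac{Pc_3}{k^2}=\frac{kP(g\times e_2)}{k^3d}\ \text{ in }D_2
\]
are regular; for the last one, note that $k^3d=\tilde f\cdot kP(g\times e_2)$.
By Assumptions \ref{A1} and \ref{A2}, the denominators vanish nowhere in the
respective closed sectors. Hence $Y=\Phi\,(PC\Lambda^{-1})\,e^{-\Theta}$ is
regular on $\bar D_1$ and on $\bar D_2$, and its first two columns are regular on
their union.

Since $P_1^{-1}=\frac13\bar P_1^T$, the $j$th column of $M=P^{-1}Y\Lambda$ is
\[
Me_j=\frac{k^{j-3}}{3}\Big(Y_{3j}\one+kY_{2j}(\omega,\omega^2,1)^T
+k^2Y_{1j}(\omega^2,\omega,1)^T\Big).
\]
Inserting the power series of $Y$ gives (d).
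\end{proof}

It remains to study $M$ for large $k$. Let $k\notin\Gamma$. For each pair $(i,j)$
with $\re l_i<\re l_j$, put
\[
t_{ij}=\begin{cases}0,&\re z_i<\re z_j,\\ T,&\re z_i>\re z_j,\end{cases}
\qquad \eta_{ij}=e^{(l_i-l_j)x+(z_i-z_j)(t-t_{ij})}.
\]
Then $|\eta_{ij}|\le1$ in $\Pi$.

\begin{lemma}[Boundary conditions for $M$]\label{bc}
For each $k\notin\Gamma$, $M$ is bounded in $\Pi$, and
\[
M_{ij}(0,t_{ij},k)=0\ \text{ if }\re l_i<\re l_j,\qquad
\lim_{x\to\infty}M_{ij}(x,t,k)=\delta_{ij}\ \text{ otherwise}.
\]
\end{lemma}

\begin{proof}
The symmetries permute the indices of $M$, $\re\cL$, and $\re\cZ$ in the same
way, so we may take $k\in D_1\cup D_2$. Then $\re l_1<\re l_2<\re l_3$,
$t_{12}=T$, and $t_{23}=0$, while $t_{13}=0$ in $D_1$ and $t_{13}=T$ in $D_2$. We
have $M(0,0,k)=C$ and, by \eqref{SA},
$M_{1j}(0,T,k)=e^{(z_1-z_j)T}g\cdot c_j$. The three conditions at the corners can
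now be read off from \eqref{Cdef}.

Let $m_1,m_2,m_3$ be the columns of $M(x,0,k)$, and put
\[
n_1=e^{l_1x}\Psi(x,0,k)^{-T}g/s^L_{11},\qquad n_3=e^{l_3x}\Psi(x,0,k)^{-T}f .
\]
By Proposition \ref{jost}$(a)$, $m_1\to e_1$ and $n_3\to e_3$ as $x\to\infty$.
The vectors $m_3$ and $n_1$ solve
\[
m_3'=(\cL-l_3+\sU)m_3,\qquad n_1'=(l_1-\cL-\sU^T)n_1 .
\]
The diagonal matrices $\cL-l_3$ and $l_1-\cL$ have nonpositive real parts and
$\sU$ is integrable, so $m_3$ and $n_1$ are bounded by Gronwall's inequality. By
\eqref{cross},
\[
n_3\cdot m_3=1,\qquad n_1\cdot m_1=1,\qquad m_2=n_3\times n_1 .
\]
Hence $e_3\cdot m_3\to1$, $e_1\cdot n_1\to1$, and $m_2=e_3\times n_1+o(1)$. This
proves boundedness and the stated limits for $t=0$.

Finally, $\Psi(x,t,k)\Psi(x,0,k)^{-1}$ solves $X_t=(\cZ+\sV)X$ and equals $I$ at
$t=0$. It is therefore bounded in $\Pi$ and tends to $e^{t\cZ}$ as $x\to\infty$.
Thus $M$ is bounded in $\Pi$, and $M(x,t,k)=e^{t\hat\cZ}M(x,0,k)+o(1)$ as
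$x\to\infty$.
\end{proof}

\begin{lemma}[Asymptotics of $M$ as $k\to\infty$]\label{infty}
Define $E(x,t,k)$ by $E_{ij}=(G_2)_{ij}(0,t_{ij})\,\eta_{ij}$ if
$\re l_i<\re l_j$, and $E_{ij}=0$ otherwise. Then, uniformly for $(x,t)\in\Pi$
and $k\notin\Gamma$,
\begin{equation}\label{Minfty}
M=I+\frac{G_1}{k}+\frac{G_2-E}{k^2}+O(k^{-3}),\qquad k\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $H=I+\sum_{n=1}^4G_nk^{-n}$. By Proposition \ref{formal}, $\cD_xH$ and
$\cD_tH$ are polynomials in $k^{-1}$, divisible by $k^{-3}$, with coefficients in
$\mathscr S$. For large $k$, the function $W=H^{-1}M$ therefore satisfies
\[
W_x=[\cL,W]+R_1W,\qquad W_t=[\cZ,W]+R_2W,
\]
where $R_1=-H^{-1}\cD_xH$ and $R_2=-H^{-1}\cD_tH$ are $O(k^{-3}(1+x)^{-2})$. By
Lemma \ref{bc}, $\|W\|:=\sup_\Pi|W|$ is finite for each such $k$.

If $\re l_i\ge\re l_j$, then $W_{ij}\to\delta_{ij}$ as $x\to\infty$, so
\[
W_{ij}(x,t)=\delta_{ij}-\int_x^\infty e^{(l_i-l_j)(x-x')}(R_1W)_{ij}(x',t)\,dx'.
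\]
If $\re l_i<\re l_j$, we integrate from $(0,t_{ij})$ to $(0,t)$ and then to
$(x,t)$:
\begin{align*}
W_{ij}(x,t)=\eta_{ij}W_{ij}(0,t_{ij})
&+\int_{t_{ij}}^te^{(l_i-l_j)x+(z_i-z_j)(t-t')}(R_2W)_{ij}(0,t')\,dt'\\
&+\int_0^xe^{(l_i-l_j)(x-x')}(R_1W)_{ij}(x',t)\,dx'.
\end{align*}
All exponentials have modulus at most $1$, so all three integrals are
$O(k^{-3})\|W\|$. Moreover, $(HW)_{ij}=0$ at $(0,t_{ij})$ by Lemma \ref{bc},
whence $W_{ij}(0,t_{ij})=O(k^{-1})\|W\|$. Altogether,
$\|W-I\|=O(k^{-1})\|W\|$. Since $\|W\|$ is finite, this gives $\|W\|=O(1)$ and
$W=I+O(k^{-1})$.

As $G_1$ is diagonal, the condition $(HW)_{ij}=0$ at $(0,t_{ij})$ now becomes
\[
\big(1+O(k^{-1})\big)W_{ij}(0,t_{ij})+(G_2)_{ij}(0,t_{ij})k^{-2}=O(k^{-3}).
\]
Substituting this into the integral formulas, we get $W=I-Ek^{-2}+O(k^{-3})$.
Multiplication by $H$ gives \eqref{Minfty}.
\end{proof}

\subsection{Proof of Theorem \ref{mainth}}

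\emph{Existence and recovery.} We have shown that \eqref{Mdef} satisfies (a),
(b), (d), and (e). In $D_7$ we have $\re l_3<\re l_2<\re l_1$, so the first row
of $E$ vanishes there. Thus (c$_0$) follows from \eqref{Minfty} and Proposition
\ref{formal}. Since $E$ is bounded, we also obtain
\[
\lim_{k\to\infty}k(M_{33}-1)=\frac23\int_x^\infty u(x',t)\,dx',\qquad(x,t)\in\Pi .
\]
Differentiating, and using $u_t=v_x$, we find \eqref{recover}.

\emph{Uniqueness.} Let $N$ also satisfy (a), (b), (c$_0$), (d), (e). The quotient
$X=NM^{-1}$ has no jumps and is bounded near $\infty$. It is therefore analytic
in $\C\setminus\{0\}$ and at $\infty$, and $X(\infty)=I$. Let $F=PXP^{-1}$. By
(e) and \eqref{Psym},
\[
F(k)=F(\omega k)=\overline{F(\bar k)}.
\]
In $D_1\cup D_2$ we have $F=P(N\Lambda^{-1})Y^{-1}$. Near $0$,
$N\Lambda^{-1}=O(k^{-2})$ by (d), and $Y^{-1}$ is bounded by Lemma \ref{zero}
because $\det Y=\det P_1$. Hence $F=O(k^{-2})$ as $k\to0$ in $D_1\cup D_2$, and
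by symmetry in all directions. Also, $F=O(k^2)$ as $k\to\infty$. The Laurent
series of $F$ contains only powers of $k^3$, so $F$ is constant.

The matrix $P_1XP_1^{-1}=(k^{j-i}F_{ij})$ tends to $I$ as $k\to\infty$. Thus $F$
is lower triangular with unit diagonal, and
\[
3X_{12}=\frac{F_{21}+\omega F_{32}}{k}+\frac{\omega^2F_{31}}{k^2},\qquad
3X_{13}=\frac{\omega F_{21}+F_{32}}{k}+\frac{F_{31}}{k^2}.
\]
We have $N-M=(X-I)(I+O(k^{-1}))$. On the bisector of $D_7$, the $(1,2)$ and
$(1,3)$ entries of $N-M$ are $O(k^{-2})$ by (c$_0$), which forces
$F_{21}=F_{32}=0$. Then $N-M=X-I+O(k^{-3})$. The sum of these two entries is
$O(k^{-3})$, which forces $F_{31}=0$. Hence $N=M$, and $(i)$ is proved.

\emph{Proof of $(ii)$.} If $u$ vanishes at both corners, then $E=0$ by
\eqref{G12}, and \eqref{Minfty} is the uniform version of (c). In general, for
$\re l_i<\re l_j$,
\begin{equation}\label{Esize}
|E_{ij}|=\frac{2|u(0,t_{ij})|}{3\sqrt3}\,
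e^{-|\re(l_i-l_j)|x-|\re(z_i-z_j)|\,|t-t_{ij}|}.
\end{equation}
In closed subsectors of $D_n$, this decays exponentially as $k\to\infty$ unless
$(x,t)=(0,t_{ij})$ and $u(0,t_{ij})\ne0$. This proves $(ii)$.

\emph{Proof of $(iii)$.} A solution of RH problem \ref{RHP} satisfies (c$_0$), so
it equals $M$. By \eqref{Minfty}, condition (c) then requires $E$ to have a limit
as $k\to\infty$, uniformly or nontangentially according to the reading, and this
limit must be the same in all sectors. Since $E_{12}=E_{23}=0$ in $D_7$, both
entries must tend to $0$.

In $D_1$ we have $t_{12}=T$. By \eqref{Esize},
$|E_{12}|=\frac{2}{3\sqrt3}|u(0,T)|$ throughout $D_1$ when $(x,t)=(0,T)$. For
any $(x,t)$, $|E_{12}|$ tends to the same value as $k\in D_1$ approaches a point
of $\Gamma_1$, because $\re l_1=\re l_2$ and $\re z_1=\re z_2$ there. Thus
$u(0,T)\neq0$ rules out the nontangential reading at $(0,T)$ and the uniform
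reading at every point. The corner $(0,0)$ is handled in the same way, using
$E_{23}$ in $D_2$ and the ray $\Gamma_3$. \qed

\end{document}
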